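\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{A}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{que}[thm]{Question}
\newtheorem*{note}{Note}
\newtheorem*{sdt}{Standing terminology}
\newtheorem*{sh}{Standing hypothesis}
\numberwithin{equation}{section}
\newcommand{\Seq}{S_{\mathrm{eq}}}
\newcommand{\Xeq}{X_{\mathrm{eq}}}
\newcommand{\ol}{\overline}

\begin{document}
\begin{frontmatter}
\title{Veech's structure theorem with multiplicities for surjective semiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an arbitrary semigroup act minimally by continuous surjections on a compact Hausdorff space $X$, and let $V$ be Veech's relation. We prove that a cell $V[x]$ has $n<\infty$ points if and only if the fiber of the maximal equicontinuous factor through $x$ has $n$ points. The case $n=1$ is Veech's structure theorem for almost automorphic points, with no assumption of invertibility, commutativity or an invariant measure. The main step identifies $\ol{V[x]}$ with that fiber, for every $x$, whenever the open subsets of all finite powers of $X$ return to themselves syndetically. Examples show that the hypotheses cannot be omitted.
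\end{abstract}

\begin{keyword}
Semiflow; almost automorphy; Veech's relation; regionally proximal relation; equicontinuous factor.

\medskip
\MSC[2020] 37B05 $\cdot$ 37B20 $\cdot$ 20M20
\end{keyword}
\end{frontmatter}

\setcounter{section}{-1}
\section{Introduction}\label{sec0}
\begin{sdt}
The following conventions hold in the whole paper.
\begin{enumerate}
\item $X$ is a non-empty compact Hausdorff space. It need not be metrizable.
\item $T$ is a discrete semigroup with identity $e$.
\item $\ol A$ is the closure of $A$. A \textit{box} in $X^n$ is a product of $n$ non-empty open subsets of $X$.
\item For a relation $R$ on $X$, the \textit{cell} of $x$ is $R[x]=\{y\,|\,(x,y)\in R\}$.
\end{enumerate}
\end{sdt}

\begin{description}
\item[A.] A \textit{semiflow} $(T,X)$ is an action of $T$ on $X$ by continuous maps, $e$ acting as the identity. It is a \textit{flow} if $T$ is a group. On products $T$ acts diagonally. We write $t^{-1}A=\{x\,|\,tx\in A\}$ and $K^{-1}A=\bigcup_{k\in K}k^{-1}A$, and call $A$ \textit{invariant} if $TA\subseteq A$. Put
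\[
N(x,B)=\{t\,|\,tx\in B\},\qquad N(A,B)=\{t\,|\,A\cap t^{-1}B\ne\emptyset\}.
\]
\item[B.] A set $H\subseteq T$ is \textit{syndetic} if some finite $K\subseteq T$ satisfies $Kt\cap H\neq\emptyset$ for all $t\in T$. The semiflow is \textit{minimal} if all orbits are dense. In that case every non-empty open set $A$ admits a finite $K$ with $X=K^{-1}A$, so each $N(x,A)$ is syndetic. A point is \textit{almost periodic} (a.p.) if its orbit closure is minimal.
\end{description}

\begin{defn}[{cf.~\cite{AD,D18}}]
$(T,X)$ is \textit{surjective} if every $t\in T$ maps $X$ onto $X$, and \textit{invertible} if every $t$ is bijective. In the invertible case $\langle T\rangle$ is the group of homeomorphisms generated by $T$, and the action of the maps $t^{-1}$ is the \textit{reflection} of $(T,X)$.
\end{defn}

\begin{description}
\item[C.] Veech's structure theorem \cite{V65,V77} says that the almost automorphic points of a minimal flow are the points which form a whole fiber of the maximal equicontinuous factor. Complete proofs are in Dai~\cite[Theorem~0.13]{D18} and Dai--Liang--Yin~\cite{DLY}. Dai extended the theorem to semiflows for which the set-valued maps $t^{-1}$ are continuous, first for abelian $T$ \cite[Theorem~5.9]{D18} and then in the presence of an invariant measure \cite[Theorem~1.15]{D19}. The almost automorphic semiflows covered by these results are all invertible \cite[Lemma~1.1]{D18}.
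\end{description}

We prove the theorem for all surjective semiflows, and we extend it from fibers with one point to fibers with any finite number of points. Both improvements rest on the following recurrence condition.

\begin{defn}\label{SR}
$(T,X)$ has \textit{syndetic returns} if $N(O,O)$ is syndetic for every $n\ge1$ and every non-empty open set $O\subseteq X^n$.
\end{defn}

\subsection{Three natural classes of semiflows with syndetic returns}\label{classes}
\begin{enumerate}
\item Let $(T,X)$ be minimal, with a Borel probability measure $\mu$ such that $\mu(t^{-1}B)=\mu(B)$ for all $t$ and $B$. Such a measure exists if $T$ is amenable, in particular if $T$ is abelian. Non-empty open sets have positive measure. Hence the open null set $X\setminus tX$ is empty, and $(T,X)$ is surjective.

Let $O\subseteq X^n$ be a box, $\nu=\mu^n$, and $c=\sup\{\nu(K^{-1}O)\,|\,K\subseteq T\text{ finite}\}$. Take a finite $K$ with $\nu(K^{-1}O)>c-\nu(O)$. For every $t$, the set $(Kt)^{-1}O$ has measure greater than $c-\nu(O)$, while its union with $O$ has measure at most $c$. So it meets $O$. Thus $(T,X)$ has syndetic returns.

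\item Suppose that the a.p. points are dense in $X^n$ for every $n$. Then $(T,X)$ has syndetic returns, because $N(O,O)\supseteq N(z,O)$ for $z\in O$.

\item Let $X=\mathbb R/\mathbb Z$, and let $T$ consist of the continuous maps with a lift $f$ satisfying $f(b)-f(a)\ge b-a$ for $a<b$. This semiflow is minimal and surjective. If $O$ contains a product of arcs of length $1/m$, so does every $tO$. With $k(x)=mx$ we get $ktO=X^n$ for all $t$, so there are syndetic returns.

There is no invariant measure: the rotations leave only Lebesgue measure, and the map with slope $1$ on $[0,\frac12]$ and slope $3$ on $[\frac12,1]$ does not preserve it. Any two points are identified by some $t$, so all a.p. points of $X^2$ lie on the diagonal. This semiflow therefore belongs to neither of the first two classes.
\end{enumerate}

\subsection{Basic notation}
\begin{defn}[{cf.~\cite{V65,V68,D18}}]
Let $(T,X)$ be minimal and $x,y\in X$.
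\begin{enumerate}
\item $y\in P[x]$ (\textit{proximal relation}) if the orbit closure of $(x,y)$ meets the diagonal. The point $x$ is \textit{distal} if $P[x]=\{x\}$.
\item $Q=\bigcap_\alpha\ol{T^{-1}\alpha}$ is the \textit{regionally proximal relation}, where $\alpha$ runs over the open neighborhoods of the diagonal.
\item $y\in V[x]$ (\textit{Veech's relation}) if there are a point $z$ and nets $t_i\in T$, $y_i\in X$ with $t_ix\to z$, $y_i\to y$ and $t_iy_i=z$. The point $x$ is \textit{almost automorphic} (a.a.) if $V[x]=\{x\}$.
\item $y\in U[x]$ if $N(x,A)\cap N(B,A)\neq\emptyset$ for all non-empty open $A$ and all neighborhoods $B$ of $y$. The set $U[x]$ is closed.
\item $x$ is \textit{locally almost periodic} (l.a.p.) if each neighborhood $B$ of $x$ contains $HA$ for some neighborhood $A$ of $x$ and some syndetic $H$.
\item $\Seq$ is the least closed invariant equivalence relation with equicontinuous quotient. We write $\pi\colon X\to\Xeq=X/\Seq$ for the \textit{maximal equicontinuous factor}.
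\end{enumerate}
\end{defn}

\begin{lem}[{\cite{AD,DX}; see also \cite[Lemmas~2.2 and 2.3]{D19}}]\label{eq}
A surjective equicontinuous semiflow is invertible, the group it generates acts equicontinuously, and its regionally proximal relation is the diagonal.
\end{lem}

In a minimal semiflow, $T^{-1}(A\times A)$ is a neighborhood of the diagonal for every non-empty open $A$. Hence
\begin{equation}\label{Qbox}
Q={\bigcap}_A\ol{T^{-1}(A\times A)}.
\end{equation}
Minimality also gives $P[x]\cup V[x]\subseteq U[x]$. For instance, given $y\in V[x]$ and $A$, choose $s$ with $sz\in A$ and use the elements $st_i$. For a minimal surjective semiflow, \eqref{Qbox} and Lemma~\ref{eq}, applied to $\Xeq$, now yield
\begin{equation}\label{chain}
P[x]\cup V[x]\subseteq U[x]\subseteq Q[x]\subseteq\Seq[x]=\pi^{-1}\pi(x).
\end{equation}

\subsection{Main statements}
\subsubsection{Veech's structure theorem}

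\begin{thm}[{cf.~\cite[Theorem~0.13]{D18} for $T$ a group and $n=1$}]\label{A}
Let $(T,X)$ be a minimal surjective semiflow. Assume that
\begin{enumerate}
\item[$(a)$] some cell $V[x_0]$ is finite, or
\item[$(b)$] $(T,X)$ is invertible and some cell $V[x_0]$ has countable closure.
\end{enumerate}
Then $\ol{V[x]}=Q[x]=\pi^{-1}\pi(x)$ for every $x\in X$. Consequently, in every minimal surjective semiflow, for every point $x$ and every integer $n\geq1$,
\[
|V[x]|=n\iff|\pi^{-1}\pi(x)|=n .
\]
\end{thm}

\begin{cor}\label{C}
For a point $x$ of a minimal surjective semiflow the following are equivalent:
\begin{enumerate}
\item[$(1)$] $x$ is a.a.;
\item[$(2)$] $\pi^{-1}\pi(x)=\{x\}$;
\item[$(3)$] $Q[x]=\{x\}$;
\item[$(4)$] $x$ is distal and l.a.p.
\end{enumerate}
If these hold and $(T,X)$ is invertible, then $x$ is a.a. for $\langle T\rangle$, the reflection is minimal, and $x$ is a.a. and l.a.p. for the reflection.
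\end{cor}

\begin{note}
In a surjective semiflow an a.a. point is distal, hence a.p. \cite[Lemma~1.8]{D18}. So a surjective semiflow with an a.a. point of dense orbit is minimal, and by Corollary~\ref{C} it is an almost 1-1 extension of an equicontinuous invertible semiflow. The corollary gives affirmative answers to Questions~0.18, 2.7 and 5.14(2) of \cite{D18}.
\end{note}

Example~\ref{bowtie} shows that an a.a. point of a minimal non-surjective semiflow need not come from an invertible factor. Example~\ref{cover} shows that the first conclusion of Theorem~\ref{A} can fail when all cells are uncountable, even for a flow on the Cantor set. This answers \cite[Question~5.14(1)]{D18} in the negative.

\subsubsection{The equicontinuous structure relation}

\begin{thm}[{cf.~\cite[Theorems~A and B]{BDGL} for $T$ abelian and $r=1$}]\label{B}
Let $(T,X)$ be minimal and surjective, with syndetic returns. Then:
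\begin{enumerate}
\item[$(1)$] $Q=\Seq$.
\item[$(2)$] Let $y_1,\dots,y_r\in Q[x]$, let $B_i$ be a neighborhood of $y_i$, and let $A$ be a non-empty open set. Then
\[
N(x,A)\cap N(B_1,A)\cap\dots\cap N(B_r,A)\quad\text{is syndetic.}
\]
\item[$(3)$] $\ol{V[x]}=U[x]=\Seq[x]$ for every $x$. If $X$ is metrizable, then $V[x]=\Seq[x]$.
\end{enumerate}
\end{thm}

For minimal flows, (1) is due to Veech~\cite{V68} when $T$ is abelian, to Ellis and Veech when $X^2$ has dense a.p. points \cite[Theorem~2.6.2]{V77}, and to McMahon~\cite{M78} when there is an invariant measure. For Veech's relation in the last case see \cite{AGN}. Regionally proximal tuples in flows were treated by Auslander~\cite{A04} under a local Bronstein condition, and in \cite[Theorem~4.5]{GL} with an invariant measure.

For semiflows with an invariant measure, Dai~\cite[Theorems~1.4 and 1.15]{D19} proved (1), and also (3) in the invertible case. The relative theory for semigroups is studied in \cite{CD}. Blahodatna, Detmold, Glasscock and Le~\cite{BDGL} recently proved (2) for abelian $T$ and $r=1$. They suggested that it should hold for amenable semigroups, and left open what happens beyond that class. Theorem~\ref{B} and \S\ref{classes} confirm their suggestion and cover non-amenable actions as well.

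The proof of Theorem~\ref{B} uses neither measures nor the $\tau$-topology, and treats the first two classes of \S\ref{classes} together. It does not recover the Ellis--Veech theorem in full, since that theorem assumes dense a.p. points only in $X^2$.

We study $V$ in \S\ref{sec1} and prove Theorem~\ref{B} in \S\S\ref{sec2}--\ref{sec3}. In \S\ref{sec4} we show that the hypotheses of Theorem~\ref{A} force syndetic returns, and \S\ref{sec5} completes the proofs.

\section{Veech's relation of minimal semiflows}\label{sec1}

The next proof adapts the construction of Veech~\cite{V68} so that no inverse maps occur.

\begin{lem}[{cf.~\cite[Theorem~5.11]{D18} for invertible semiflows}]\label{VU}
If $(T,X)$ is minimal, then $\ol{V[x]}=U[x]$ for all $x$. If $X$ is also metrizable, then $V[x]=U[x]$.
\end{lem}

\begin{proof}
We know that $\ol{V[x]}\subseteq U[x]$. Let $y\in U[x]$, and let $B_1,B_2,\dots$ be open neighborhoods of $y$. Put $A_1=X$. Given an open neighborhood $A_n$ of $x$, choose $\tau_n\in N(x,A_n)\cap N(B_n,A_n)$. By minimality there is $\sigma_n$ with $\sigma_nx\in B_n\cap\tau_n^{-1}A_n$. Put
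\[
A_{n+1}=\sigma_n^{-1}(B_n\cap\tau_n^{-1}A_n),\qquad \rho_n=\tau_n\sigma_n,\qquad t_n=\rho_1\cdots\rho_{n-1}\tau_n .
\]
Then $x\in A_{n+1}$, $\rho_nA_{n+1}\subseteq A_n$ and $\sigma_nA_{n+1}\subseteq B_n$. For $m>n$ it follows that
\[
t_mx=t_n\sigma_n(\rho_{n+1}\cdots\rho_{m-1}\tau_mx)\in t_n\sigma_nA_{n+1}\subseteq t_nB_n .
\]
Let $z$ be a cluster point of the sequence $t_mx$. Each $t_n\ol{B_n}$ is closed, so $z=t_ny_n$ for some $y_n\in\ol{B_n}$. Along a subnet we have $t_nx\to z$ and $y_n\to y'$, and then $y'\in V[x]$.

Taking all $B_n$ equal shows that $V[x]$ meets every closed neighborhood of $y$. In a metric space we may let $B_n$ shrink to $y$, and then $y'=y$.
\end{proof}

\begin{lem}\label{back}
Let $(T,X)$ be minimal and surjective, and let some $U[x]$ be countable. If $\Lambda\neq\emptyset$ is closed and $T^{-1}\Lambda\subseteq\Lambda$, then $\Lambda=X$.
\end{lem}

\begin{proof}
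Fix $z\in\Lambda$ and $t\in T$. Choose a net $s_i$ with $s_itx\to z$, and points $y_i$ with $s_ity_i=z$. Then $ty_i\in\Lambda$, so any cluster point of the $y_i$ lies in $V[x]\cap t^{-1}\Lambda$. Thus the compact set $U[x]\cap t^{-1}\Lambda$ is non-empty for every $t$.

Suppose $\Lambda\neq X$, and list the points of $U[x]$ as $a_1,a_2,\dots$. By minimality we can choose $t_0=e$ and $t_n\in Tt_{n-1}$ with $t_na_n\notin\Lambda$. The sets $U[x]\cap t_n^{-1}\Lambda$ decrease and have empty intersection. This contradicts compactness.
\end{proof}

\section{Separation of open sets}\label{sec2}
\begin{sh}
In \S\ref{sec2} and \S\ref{sec3}, $(T,X)$ is minimal and surjective and has syndetic returns. Open sets denoted by $A,B,C,E,F,O$ are non-empty. By surjectivity, so are their preimages.
\end{sh}

For open $E,F\subseteq X^n$ we write $E\sim F$ if $N(E,F)\neq\emptyset$, and we put $[E]=\ol{T^{-1}E}$. Thus $F\sim E$ if and only if $F$ meets $[E]$.

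\begin{lem}\label{sim}
Let $E,F\subseteq X^n$ be open and $t\in T$.
\begin{enumerate}
\item[$(1)$] If $E\sim F$, then $N(E,F)$ is syndetic and $F\sim E$.
\item[$(2)$] $E\sim F$ if and only if $t^{-1}E\sim F$.
\item[$(3)$] $[E]=\ol{TE}$. In particular $[E]$ is invariant.
\item[$(4)$] If $F\subseteq[E]$, then $[F]\subseteq[E]$, and hence $t^{-1}F\subseteq[E]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Take $s\in N(E,F)$ and let $O=E\cap s^{-1}F$. Then $N(E,F)$ contains the syndetic set $sN(O,O)$. Moreover $ks\in N(O,O)$ for some $k$, so there is $z\in O$ with $ksz\in O$. As $sz\in F$ and $k(sz)\in E$, we get $k\in N(F,E)$.

(2): If $s\in N(E,F)$, then $st\in N(t^{-1}E,F)$ by surjectivity. If $t^{-1}E\sim F$, then (1) gives $s\in N(F,t^{-1}E)$. So $ts\in N(F,E)$, and (1) applies again.

(3): By (1), the closed sets $[E]$ and $\ol{TE}$ meet the same open sets.

(4): By (3), $[F]=\ol{TF}\subseteq[E]$.
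\end{proof}

Together with \eqref{Qbox}, this shows that
\begin{equation}\label{Qinv}
Q={\bigcap}_A[A\times A]={\bigcap}_A\ol{T(A\times A)}
\end{equation}
is closed and invariant.

\begin{defn}
Let $A,B,C\subseteq X$ be open.
\begin{enumerate}
\item $A$ and $B$ are \textit{separated}, written $A\perp B$, if there are $n\geq 1$ and an open $O\subseteq X^n$ with $A\times O\not\sim B\times O$. Equivalently, $N(A,B)\cap N(O,O)=\emptyset$. We call $O$ a \textit{witness}.
\item $C\prec A$ means that no non-empty open subset of $C$ is separated from $A$.
\item $C$ \textit{decides} $A$ if $C\perp A$ or $C\prec A$.
\item $R$ is the set of pairs $(a,b)\in X^2$ that lie in no box $A\times B$ with $A\perp B$.
\end{enumerate}
\end{defn}

\begin{lem}\label{perp}
\begin{enumerate}
\item[$(1)$] The relation $\perp$ is symmetric, and separated sets are disjoint. Finitely many separations have a common witness. If $A\perp B$, then $t^{-1}A\perp t^{-1}B$ for all $t$.
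\item[$(2)$] Given open sets $A_1,\dots,A_m$, some open set $C$ decides all of them.
\item[$(3)$] If $C\prec A$, then $C\times O\subseteq[A\times O]$ for every open $O\subseteq X^n$.
\item[$(4)$] If $A\perp B$ and $C$ decides both $A$ and $B$, then $C\perp A$ or $C\perp B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Symmetry is Lemma~\ref{sim}(1), and disjointness follows from $e\in N(O,O)$. The product of finitely many witnesses is a common witness. If $O$ is a witness for $A\perp B$, then $t^{-1}O$ is one for $t^{-1}A\perp t^{-1}B$, by Lemma~\ref{sim}(1) and (2).

(2): By definition, every non-empty open set contains an open set that decides $A_1$. Both $\perp$ and $\prec$ survive when $C$ is shrunk. So we may shrink $m$ times.

(3): Let $C'\times O'$ be a box in $C\times O$. Since $C'\not\perp A$, we have $C'\times O'\sim A\times O'$. So this box meets the closed set $[A\times O]$.

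(4): Otherwise $C\prec A$ and $C\prec B$. Let $O$ be a witness for $A\perp B$. By (3) and Lemma~\ref{sim}(1), $A\times O$ meets $[C\times O]$. By (3) and Lemma~\ref{sim}(4), $[C\times O]\subseteq[B\times O]$. Hence $A\times O\sim B\times O$, a contradiction.
\end{proof}

Permuting coordinates, we may use (3) in any coordinate. With Lemma~\ref{sim}(4) this gives the following rule.
\begin{quote}
\textit{Replacement rule.} If $E$ is a product of open sets contained in $[F]$, and a factor $A\subseteq X$ of $E$ is replaced by some $C\prec A$, then the new product is still contained in $[F]$.
\end{quote}

\begin{lem}\label{QR}
Every minimal subset $W$ of $Q$ is contained in $R$.
\end{lem}

\begin{proof}
Suppose that $W$ meets $A\times B$, where $A\perp B$. There is a finite $K$ with $W\subseteq K^{-1}(A\times B)$. Let $C$ decide $k^{-1}A$ and $k^{-1}B$ for all $k\in K$. By Lemma~\ref{perp}(1) and (4), for each $k\in K$ one of these two sets is separated from $C$. Let $O$ be a common witness and $H=N(O,O)$. Then for each $k\in K$ the closed set $\ol{HC}$ misses $k^{-1}A$ or $k^{-1}B$. Therefore $D=\ol{HC}\times\ol{HC}$ is disjoint from $W$.

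Since $H$ is syndetic, there is a finite $L$ with $T(C\times C)\subseteq L^{-1}D$. The set $L^{-1}D$ is closed, so \eqref{Qinv} gives $W\subseteq L^{-1}D$. As $W$ is invariant, it meets $D$. This is a contradiction.
\end{proof}

\begin{lem}\label{trans}
Let $W\subseteq X^3$ be minimal. If $(w_1,w_2)\in R$ and $(w_2,w_3)\in R$ for all $w\in W$, then $(w_1,w_3)\in R$ for all $w\in W$.
\end{lem}

\begin{proof}
Otherwise $W$ meets $A\times X\times B$ for some $A\perp B$. Take a finite $K$ with $W\subseteq K^{-1}(A\times X\times B)$, and let $C$ decide all the sets $k^{-1}A$, $k^{-1}B$ with $k\in K$. Each coordinate projection maps $W$ onto $X$, so there is $w\in W$ with $w_2\in C$. For some $k\in K$ we have $w_1\in k^{-1}A$ and $w_3\in k^{-1}B$. By Lemma~\ref{perp}(4), $C$ is separated from one of these two sets. Hence $(w_1,w_2)\notin R$ or $(w_2,w_3)\notin R$.
\end{proof}

The next lemma passes from a minimal set to neighborhoods of any point whose orbit approaches it. Only preimages of open sets are taken, so the maps $t$ need not be open or semi-open.

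\begin{lem}\label{spread}
Suppose that the orbit closure of $(x,y_1,\dots,y_r)$ contains a minimal set $W$ such that $(w_0,w_i)\in R$ for all $(w_0,\dots,w_r)\in W$ and $1\le i\le r$. Let $A\subseteq X$ and $O\subseteq X^n$ be open. Then there are $s\in T$ and open neighborhoods $B_i$ of $y_i$ such that
\[
sx\in A\quad\text{and}\quad B_1\times\dots\times B_r\times s^{-1}O\subseteq[A^r\times O].
\]
\end{lem}

\begin{proof}
By induction on $i=0,\dots,r$ we find $k\in T$ and open sets $C_1,\dots,C_i$, all depending on $i$, such that
\begin{enumerate}
\item[(i)] $W$ meets $E=k^{-1}A\times C_1\times\dots\times C_i\times X^{r-i}$;
\item[(ii)] $F=C_1\times\dots\times C_i\times(k^{-1}A)^{r-i}\times k^{-1}O\subseteq[A^r\times O]$.
\end{enumerate}
For $i=0$ take $k=e$. Assume (i) and (ii) for some $i<r$. Choose a finite $J$ with $W\subseteq J^{-1}E$, and let $C$ decide $(kj)^{-1}A$ for all $j\in J$. Pick $w\in W$ with $w_{i+1}\in C$, and $j\in J$ with $jw\in E$. Then $w_0\in(kj)^{-1}A$. Since $(w_0,w_{i+1})\in R$, the sets $C$ and $(kj)^{-1}A$ are not separated. So $C\prec(kj)^{-1}A$.

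By Lemma~\ref{sim}(4), $j^{-1}F\subseteq[A^r\times O]$. Replace the factor of $j^{-1}F$ in position $i+1$ by $C$. The replacement rule gives (ii) for the element $kj$ and the sets $j^{-1}C_1,\dots,j^{-1}C_i,C$. The point $w$ gives (i).

For $i=r$, condition (i) provides $t$ with $t(x,y_1,\dots,y_r)\in E$. Put $s=kt$ and $B_i=t^{-1}C_i$. Then $sx\in A$, and the required product is $t^{-1}F$, which lies in $[A^r\times O]$ by Lemma~\ref{sim}(4).
\end{proof}

\section{The equicontinuous structure of semiflows with syndetic returns}\label{sec3}

\begin{lem}\label{char}
For $(x,y)\in X^2$ the following are equivalent:
\begin{enumerate}
\item[$(1)$] $(x,y)\in Q$;
\item[$(2)$] some minimal subset of $\ol{T(x,y)}$ is contained in $R$;
\item[$(3)$] $(x,y)$ is an interior point of $[A\times A]$ for every open $A$.
\end{enumerate}
\end{lem}

\begin{proof}
As $Q$ is closed and invariant, Lemma~\ref{QR} gives (1)$\Rightarrow$(2). Assume (2). Note that $R$ is reflexive, by Lemma~\ref{perp}(1). Apply Lemma~\ref{spread} to $(x,x,y)$ with $O=X$. Since $[A\times A\times X]=[A\times A]\times X$, we obtain (3). Finally (3)$\Rightarrow$(1) follows from \eqref{Qinv}.
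\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
(1): Let $(x,y),(y,z)\in Q$, and let $W$ be a minimal subset of $\ol{T(x,y,z)}$. Its projections to the first two and to the last two coordinates are minimal subsets of $Q$, so they lie in $R$ by Lemma~\ref{QR}. By Lemma~\ref{trans}, its projection to the first and third coordinates lies in $R$. Lemma~\ref{char} gives $(x,z)\in Q$. Thus $Q$ is a closed invariant equivalence relation.

Let $\phi\colon X^2\to(X/Q)^2$ be the quotient map, and let $\varepsilon$ be an open neighborhood of the diagonal of $(X/Q)^2$. By \eqref{Qinv} and compactness, $\phi^{-1}\varepsilon$ contains a finite intersection $D$ of sets $[A\times A]$. The set $D$ is invariant, and by Lemma~\ref{char} its interior contains $Q$. So
\[
\delta=(X/Q)^2\setminus\phi(X^2\setminus\operatorname{Int}D)
\]
is an open neighborhood of the diagonal, and $T\delta\subseteq\phi(TD)\subseteq\varepsilon$. Hence $X/Q$ is equicontinuous and $\Seq\subseteq Q$. The reverse inclusion is part of \eqref{chain}.

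(2): Call the set in question $H$. Take a finite $K$ with $X=K^{-1}A$, and let $C$ decide $k^{-1}A$ for all $k\in K$. Put $K_1=\{k\in K\,|\,C\prec k^{-1}A\}$. This set is non-empty, because $C$ meets some $k^{-1}A$. Let $O$ be a common witness for $C\perp k^{-1}A$, $k\in K\setminus K_1$, with $O=X$ if $K_1=K$. Set
\[
I=\{1,\dots,r\}\times K_1,\qquad F=\Big(\prod_{(i,k)\in I}k^{-1}A\Big)\times O .
\]
The replacement rule, used once for each index in $I$, gives $C^I\times O\subseteq[F]$. Hence $[C^I\times O]\subseteq[F]$.

Consider $x$ together with the points $y_{i,k}=y_i$, $(i,k)\in I$. By Lemma~\ref{QR}, every minimal subset of the orbit closure of this tuple satisfies the hypothesis of Lemma~\ref{spread}. We obtain $s$ with $sx\in C$, and open neighborhoods $B_{i,k}\subseteq B_i$ of $y_i$, such that
\[
E=\Big(\prod_{(i,k)\in I}B_{i,k}\Big)\times s^{-1}O\subseteq[C^I\times O]\subseteq[F].
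\]
Thus $E\sim F$, and $N(E,F)$ is syndetic by Lemma~\ref{sim}(1).

Let $t\in N(E,F)$, and choose $k\in K$ with $tx\in k^{-1}A$. We have $x\in s^{-1}C$ and $t\in N(s^{-1}O,O)$, so $s^{-1}(C\times O)\sim k^{-1}A\times O$. By Lemma~\ref{sim}(2), $C\times O\sim k^{-1}A\times O$. The choice of $O$ forces $k\in K_1$. Then $tB_i$ meets $k^{-1}A$ for every $i$, and therefore $kt\in H$.

So $Kt\cap H\neq\emptyset$ for all $t$ in a syndetic set. It follows that $H$ is syndetic.

(3): Part (2) with $r=1$ gives $Q[x]\subseteq U[x]$. Now use (1), \eqref{chain} and Lemma~\ref{VU}.
\end{proof}

\section{Semiflows with a small proximal cell}\label{sec4}
\begin{sh}
In this section $(T,X)$ is minimal and surjective. Syndetic returns are not assumed.
\end{sh}

We recall some standard facts about the Stone--\v Cech compactification $\beta T$ (see \cite{HS}). The action of $T$ on any semiflow extends to $\beta T$, so that $p\mapsto pz$ is continuous and $(pq)z=p(qz)$. If $px=py$ for some $p$, then $x$ and $y$ are proximal. Fix a minimal left ideal $M$ of $\beta T$. It is a minimal semiflow, and $Mz$ is a minimal set for every point $z$ of every semiflow. Further, $M$ is the union of the groups $vM$, where $v$ runs over the idempotents of $M$, and $pv=p$ for $p\in M$. Fix one idempotent $u\in M$ and put $G=uM$.

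The space $2^X$ of non-empty closed subsets of $X$, with the Vietoris topology, is a semiflow. We write $p\circ B$ for the action of $p\in\beta T$ on $B\in2^X$. It preserves inclusions, and $pB\subseteq p\circ B$. Put
\[
C=\ol{uX},\qquad C_*=u\circ C,\qquad Z=\{p\circ C\,|\,p\in M\},\qquad W=\{(b,B)\in X\times Z\,|\,b\in B\}.
\]
Then $Z$ is a minimal semiflow and $W$ is closed. For flows, $Z$ is the quasi-factor used by Ellis, Glasner and Shapiro \cite{EGS,G76}, and the next lemma belongs to their theory. We include the proof for semiflows.

\begin{lem}\label{quasi}
\begin{enumerate}
\item[$(1)$] Every $B\in Z$ meets every proximal cell.
\item[$(2)$] $p\circ B=p\circ C$ for all $p\in M$ and $B\in Z$.
\item[$(3)$] Every orbit closure in $X\times Z$ contains $W$.
\item[$(4)$] If $C_*=X$, then the a.p. points are dense in $X^n$ for every $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Let $B=p\circ C$ with $p\in vM$. Then $B\supseteq puX=pX\supseteq vX$. Hence $B$ contains $vx$, which is proximal to $x$.

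(2): For $g\in G$ we have $guX=uX$, so $g\circ C\supseteq C$. Applying $u$ gives $g\circ C\supseteq C_*$. The same holds for the inverse $g^{-1}$ in $G$, and applying $g$ to that inclusion gives $C_*\supseteq g\circ C$. Thus $g\circ C=C_*$. If $B=q\circ C$ with $q\in M$, then
\[
p\circ B=p\circ(uq\circ C)=p\circ C_*=p\circ C .
\]

(3): By (2), the orbit closure of $(a,B)$ contains $(ga,C_*)$ for all $g\in G$. As $Ga=uMa=uX$, it contains $C\times\{C_*\}$, and so $tC\times\{tC_*\}$ for all $t$. Letting $t\to p\in M$, we see that it contains $(p\circ C)\times\{p\circ C\}$.

(4): Let $A_1\times\dots\times A_n$ be a box. Since $u\circ C=X$, there is $t$ such that $tC$ meets every $A_i$. Then $t(uX)$ meets every $A_i$, so the box contains a point $tuz$ with $z\in X^n$. This point lies in the minimal set $Mz$.
\end{proof}

Flows with a countable proximal cell are a classical subject of structure theory; see \cite{EGS,MN}. We need the following statement.

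\begin{thm}\label{dense}
Assume that
\begin{enumerate}
\item[$(a)$] some proximal cell is finite, or
\item[$(b)$] $(T,X)$ is invertible and some cell $U[x]$ is countable.
\end{enumerate}
Then the a.p. points are dense in $X^n$ for every $n$. In particular $(T,X)$ has syndetic returns.
\end{thm}

\begin{proof}
By Lemma~\ref{quasi}(4) it is enough to prove that $C_*=X$.

$(a)$: Choose $x$ with $|P[x]|$ least, and let $t\in T$. If $ty\in P[tx]$, then $y\in P[x]$. By surjectivity,
\begin{equation}\label{cell}
P[tx]\subseteq tP[x]\quad\text{and}\quad|P[tx]|\le|t^{-1}P[tx]|\le|P[x]|\le|P[tx]| .
\end{equation}
So each point of $P[tx]$ has exactly one preimage under $t$, and $|P[tx]|$ is again least. Applying this to every point of the orbit of $x$ gives
\begin{equation}\label{inj}
t^{-1}\{ta\}=\{a\}\qquad\text{for all }t\in T,\ a\in Tx .
\end{equation}
Consequently $tA$ has non-empty interior whenever $A$ is non-empty and open. Indeed, the open set $X\setminus t(X\setminus A)$ is contained in $tA$, and it contains $ta$ for any $a\in A\cap Tx$.

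Next we show that $W$ has non-empty interior in $X\times Z$. For $y\in P[x]$ consider the closed set
\[
D_y=\{(p,B)\in\beta T\times Z\,|\,py\in B\}.
\]
By Lemma~\ref{quasi}(1) and \eqref{cell}, these finitely many sets cover $T\times Z$. Hence they cover $\beta T\times Z$, and in particular $M\times Z$. So some $D_y$ contains $M_0\times Z_0$, where $M_0\subseteq M$ and $Z_0\subseteq Z$ are non-empty and relatively open. It follows that $\ol{M_0y}\times Z_0\subseteq W$.

Take a finite $K$ such that each $p\in M$ has $kp\in M_0$ for some $k\in K$. Then $X=My=K^{-1}\ol{M_0y}$. One of the closed sets $k^{-1}\ol{M_0y}$ therefore contains a non-empty open set $A$. Now $\ol{M_0y}\supseteq kA$ has non-empty interior, and so has $W$.

Let $a\in Tx$. By Lemma~\ref{quasi}(3), the orbit of $(a,C_*)$ enters the interior of $W$. Thus $ta\in tC_*$ for some $t$, and \eqref{inj} gives $a\in C_*$. Since $Tx$ is dense, $C_*=X$.

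$(b)$: The cell $P[x]\subseteq U[x]$ is countable. By Lemma~\ref{quasi}(1), the closed sets $\{B\in Z\,|\,y\in B\}$, $y\in P[x]$, cover $Z$. By Baire's theorem there are a point $y$ and a non-empty open $Z_0\subseteq Z$ such that $y\in B$ for all $B\in Z_0$. Choose $p\in M$ with $p\circ C\in Z_0$.

Let $B_1,\dots,B_m\in Z$. By Lemma~\ref{quasi}(2), $p\circ B_i\in Z_0$ for all $i$. So there is one $t\in T$ with $tB_i\in Z_0$ for all $i$, and then $t^{-1}y\in B_1\cap\dots\cap B_m$. By compactness, $\Lambda=\bigcap_{B\in Z}B$ is non-empty.

If $ta\in\Lambda$, then $ta\in tB$, and hence $a\in B$, for every $B\in Z$. Thus $T^{-1}\Lambda\subseteq\Lambda$. Lemma~\ref{back} gives $\Lambda=X$, so $C_*=X$.
\end{proof}

\section{Veech's structure theorem for surjective semiflows}\label{sec5}
\subsection{Proofs of the main statements}

\begin{thmA}
Let $(T,X)$ be minimal and surjective. If some cell of $V$ is finite, or if $(T,X)$ is invertible and some cell of $V$ has countable closure, then $\ol{V[x]}=Q[x]=\pi^{-1}\pi(x)$ for all $x$. In every minimal surjective semiflow, $V[x]$ has $n<\infty$ points if and only if $\pi^{-1}\pi(x)$ has $n$ points.
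\end{thmA}

\begin{proof}
By Lemma~\ref{VU} and \eqref{chain}, $P[x_0]\subseteq U[x_0]=\ol{V[x_0]}$ for every $x_0$. So in both cases Theorem~\ref{dense} applies, and $(T,X)$ has syndetic returns. Theorem~\ref{B} gives the first assertion.

For the second, suppose that $V[x]$ or $\pi^{-1}\pi(x)$ is finite. By \eqref{chain}, $V[x]$ is finite in either case. It is then closed, and it equals $\pi^{-1}\pi(x)$ by the first assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Theorem~\ref{A} gives (1)$\Rightarrow$(2), and \eqref{chain} gives (2)$\Rightarrow$(3)$\Rightarrow$(1).

(2)$\Rightarrow$(4): The point $x$ is distal by \eqref{chain}. Let $B$ be a neighborhood of $x$. By (2), $B\supseteq\pi^{-1}B'$ for some neighborhood $B'$ of $\pi(x)$. By equicontinuity there is an open neighborhood $A'$ of $\pi(x)$ such that $t\pi(x)\in A'$ implies $tA'\subseteq B'$. The set $H=N(\pi(x),A')$ is syndetic, and $H(\pi^{-1}A')\subseteq B$.

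(4)$\Rightarrow$(3): By Theorem~\ref{dense}$(a)$ there are syndetic returns, so \eqref{Qinv} holds. Let $y\in Q[x]$ and let $B$ be a closed neighborhood of $x$. Choose an open neighborhood $A$ of $x$ and a syndetic $H$ with $HA\subseteq B$. Then $T(A\times A)$ lies in the closed set $K^{-1}(B\times B)$ for some finite $K$. By \eqref{Qinv}, $k(x,y)\in B\times B$ for some $k$. As $B$ is arbitrary, $y\in P[x]=\{x\}$.

Finally let $(T,X)$ be invertible and let (2) hold. By Lemma~\ref{eq}, $\pi$ maps the flow $(\langle T\rangle,X)$ onto an equicontinuous flow. So $x$ is a.a. for $\langle T\rangle$, by \eqref{chain} for that flow. In particular it is a.a. for the reflection. The reflection is minimal by Lemma~\ref{back}, and (1)$\Rightarrow$(4) shows that $x$ is l.a.p. for it.
\end{proof}

\begin{note}
In \cite{D18} the semigroup carries a topology, the action is jointly continuous, and syndetic sets are defined with compact $K$. Among the notions in Corollary~\ref{C}, this affects only local almost periodicity. The proof covers that reading too, since $K^{-1}(B\times B)$ is closed for compact $K$.
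\end{note}

\subsection{Two counterexamples}

\begin{exa}[Surjectivity is needed]\label{bowtie}
Let $X=\{0,1,2,3,4\}$ be the graph formed by the two triangles $012$ and $034$. Let $T$ consist of all maps $X\to X$ that send adjacent vertices to adjacent vertices. The graph is $3$-colorable and each edge lies in a triangle. So any ordered edge can be sent to any other by an element of $T$, and $(T,X)$ is minimal. The vertex $0$ is adjacent to all others, so $ty=t0$ implies $y=0$. Hence $0$ is an a.a. point.

Let $\phi$ be a map onto an invertible factor. It identifies any two points that are identified by some $t$. Folding the triangle $034$ onto $012$ in the two ways that fix $0$, we get $\phi(1)=\phi(3)=\phi(2)$. Moving the edge $12$ to the other edges shows that $\phi$ is constant. Thus $(T,X)$ is not an almost 1-1 extension of any invertible semiflow.
\end{exa}

\begin{exa}[{$V[x]$ need not be dense in $Q[x]$}]\label{cover}
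We modify the idea of McMahon's example of a non-transitive relation $Q$ \cite{M76}. Let $L$ be the real line with each rational $r$ replaced by two points $r^-<r^+$, in the order topology. Then $X=L/3\mathbb Z$ is a Cantor set. Let $T$ be the countable group of increasing piecewise linear bijections of $\mathbb R$ that have rational coefficients and breakpoints and commute with $a\mapsto a+1$. It acts on $L$ and on $X$. The rational translations already act minimally on $X$.

An interval with rational ends and length less than $1$ can be mapped by $T$ onto any other such interval. So $(r^+,1^+)$ is proximal for each rational $r\in(0,1)$. Letting $r$ decrease to $0$ gives $1^+\in Q[0^+]$.

On the other hand, $B=[1^+,2^-]$ is a neighborhood of $1^+$. For $b\in B$ and $t\in T$ we have $t0^++1\le tb\le t0^++2$ in $L$. The images of $t0^+$ and $tb$ in $\mathbb R/3\mathbb Z$ are therefore at distance at least $1$. Hence $1^+\notin U[0^+]=\ol{V[0^+]}$.

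This minimal flow shows that neither the size restriction in Theorem~\ref{A} nor the syndetic returns in Theorem~\ref{B} can be omitted.
\end{exa}

Two points are left open by our arguments.

\begin{que}
\begin{enumerate}
\item Does Theorem~\ref{A}$(b)$ hold for surjective semiflows that are not invertible?
\item Is it enough in Theorem~\ref{B}(1) that the open subsets of $X^2$ return syndetically?
\end{enumerate}
\end{que}

\end{document}
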